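\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[square]{natbib}

\def\R{\mathbf{R}}
\def\ep{\varepsilon}
\def\al{\alpha}
\def\la{\lambda}
\def\phi{\varphi}
\def\ul{\underline}
\DeclareMathOperator{\supp}{supp}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\abs}[1]{| #1 |}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof that almost independence \\ implies near expected utility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambers and Echenique show that a preference that almost obeys the expected
utility axioms has a utility near an expected utility. We give a simpler proof.
Under their $\ep$-independence axiom, the gap between the two utilities is
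largest at a lottery with two prizes, where two substitutions bound it. The
argument needs no induction and improves the bound from $(d+1)^2\ep$ to $2\ep$,
where $d+1$ is the number of prizes. We also give short proofs, based on
classical ideas, of the versions of their result for compound lotteries and for
choice under uncertainty.
\end{abstract}

\section{Introduction}

We study how far a preference can be from expected utility when its violations
of the axioms are small. \citet{CE}, henceforth CE, show that it cannot be far:
the preference has a normalized representation $u$ that is uniformly close to an
expected utility $\ell$.

CE do not label any one statement as their main theorem. The result just
described leads their paper, and they prove it in three forms. Their Theorem~1
relaxes the reduction of compound lotteries, their Theorem~2 relaxes the
independence axiom, and their Theorem~3 relaxes independence for uncertain acts.
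We prove all three at full strength and keep their numbering. We do not treat
their results on homogeneity, convexity, or discounting.

For lotteries, CE extend each axiom from mixtures of two lotteries to mixtures
of any number, keeping track of weights and errors along the way. We work with
the gap $\abs{u-\ell}$ and ask where it is largest.

The principal simplification concerns independence. CE substitute for the prizes
one at a time, and must renormalize and estimate every weight after each
substitution. But their axiom forces indifference sets to be \emph{exactly}
convex, and so the gap is largest on an edge of the simplex. On an edge there
are only two prizes to substitute for. Both of CE's lemmas for this theorem
become unnecessary, and the number of prizes disappears from the bound. Convexity
also answers, in the negative, their question of whether the theorem has a
converse.

For the other two forms we claim shorter proofs, but no new method. In
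Theorem~\ref{thm:red}, a one-line recursion for the largest gap replaces CE's
change of coordinates and their lemma on mixtures of many lotteries, and it gives
a logarithmic bound in place of a linear one. In Theorem~\ref{thm:AA}, one
absolutely convergent series replaces their induction and their Cauchy estimate,
and no approximation by rationals is needed.

\paragraph{Related literature.}
The closest work is CE, to whom the axioms, the original theorems, and the choice
of the two utilities are due. The halving argument in Theorem~\ref{thm:red}, with
its logarithmic constant, comes from the work of \citet{Cholewa} on approximately
convex functions. \citet{DHR} find the best constants in that problem. Like us,
they subtract the affine function that agrees at the vertices and then split the
support. The limit in Theorem~\ref{thm:AA} is that of \citet{Hyers}. It was
applied to summable errors by \citet{Gavruta} and to Jensen's equation by
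\citet{Jung}, whom CE follow. The periodicity argument that ends our proof of
that theorem is a textbook treatment of Cauchy's equation.

Preferences with convex indifference sets were characterized by \citet{Dekel} and
\citet{Chew}; see \citet{Akita} for a short proof. Without its bound on the
change of weight, $\ep$-independence is essentially Chew's very weak substitution
axiom. In that theory indifference sets are hyperplane sections of the simplex,
and the extreme points of such a section lie on edges (a special case of
\citet{Dubins}). We reach the edges without these results, using two standard
devices: the Borsuk--Ulam argument on a circle, and the choice of a maximizer of
largest norm. We know of no earlier use of this reduction to bound the distance
to expected utility.

\section{Motivation}

The idea can be seen in the setting of the Allais paradox. Lotteries over \$0,
\$3000, and \$4000 form a triangle. Expected utility makes the indifference
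curves parallel line segments. A familiar account of the paradox keeps them
straight but lets them fan out (see \citet{Machina}).

Consider one such segment. Along it the agent's utility $u$ is constant and any
expected utility $\ell$ is affine, so $\abs{u-\ell}$ is largest at an endpoint.
The endpoints lie on the sides of the triangle. To know how well $\ell$
approximates $u$ everywhere, it is therefore enough to examine lotteries with two
prizes. We shall prove that the same holds under $\ep$-independence, whatever the
number of prizes.

\section{Model and results}

\subsection{Basic definitions and notation}

A \df{preference} $\succeq$ is a complete and transitive relation. It is
\df{continuous} if the sets $\{y \mid y\succeq x\}$ and $\{y\mid x\succeq y\}$
are closed for every $x$, and \df{nontrivial} if $x\succ y$ for some $x,y$. A
function $u$ \df{represents} it if $x\succeq y$ is equivalent to $u(x)\geq u(y)$.
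We write $\norm{f}_\infty$ for the supremum of $\abs{f}$.

Fix $d\geq 1$. A \df{lottery} is an element of
$\Delta=\{p\in\R^{d+1}_+\mid \sum_i p_i=1\}$, and its \df{prizes} are the
elements of $\supp(p)=\{i\mid p_i>0\}$. The \df{degenerate} lotteries are the
vertices $\delta_1,\ldots,\delta_{d+1}$ of $\Delta$.

\subsection{Expected utility theory}

Let $\succeq$ be a continuous preference on $\Delta$, and let $\ep>0$. CE's
axioms are as follows.

\begin{enumerate}
\item Extremality: there are degenerate lotteries $\bar p$ and $\ul p$ with
$\bar p\succeq p\succeq \ul p$ for every $p$. We then write
$s(t)=t\bar p+(1-t)\ul p$ for $t\in[0,1]$.
\item Monotonicity: $s(t)\succ s(t')$ whenever $t>t'$.
\item $\ep$-Reduction of compound lotteries: if $\la\in[0,1]$, $q\sim s(a)$,
$r\sim s(b)$, and $\la q+(1-\la)r\sim s(c)$, then
$\abs{c-\la a-(1-\la)b}<\ep$.
\item $\ep$-Independence: given $p\sim q$, a lottery $r$, and $\al\in[0,1]$, some
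$\al'\in[0,1]$ with $\abs{\al'-\al}<\ep$ satisfies
$\al p+(1-\al)r\sim\al' q+(1-\al')r$.
\end{enumerate}

Call $(u,\ell)$ a \df{normalized pair} if $u$ represents $\succeq$, $\ell$ is
affine, $u(\Delta)=\ell(\Delta)=[0,1]$, and $u(\delta_i)=\ell(\delta_i)$ for
every $i$.

\begin{theorem}\label{thm:red}
If a continuous preference satisfies Extremality, Monotonicity, and
$\ep$-Reduction, then it has a normalized pair $(u,\ell)$ such that
\[
\abs{u(p)-\ell(p)}<\lceil\log_2\abs{\supp(p)}\rceil\,\ep
\leq(\abs{\supp(p)}-1)\,\ep
\]
for every nondegenerate $p$, and
$\norm{u-\ell}_\infty<\lceil\log_2(d+1)\rceil\,\ep\leq d\ep$. The function $\ell$
is uniquely determined by $u$.

Conversely, a preference that has a normalized pair with
$\norm{u-\ell}_\infty<\ep$ satisfies $4\ep$-Reduction.
\end{theorem}

All proofs are in Section~\ref{sec:proofs}. Under $\ep$-Independence, the bound
does not depend on the number of prizes.

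\begin{theorem}\label{thm:ind}
If a nontrivial continuous preference satisfies $\ep$-Independence, then it has a
normalized pair $(u,\ell)$ with $\norm{u-\ell}_\infty<2\ep$.
\end{theorem}

Since $2<(d+1)^2$, this contains CE's Theorem~2. They leave nontriviality
implicit; without it, no representation maps onto $[0,1]$. Their proof also uses
Monotonicity, and needs Extremality to obtain $\ell(\Delta)=[0,1]$, although
their statement assumes neither. We first prove the theorem under these two
axioms, which is the part to compare with their argument. We then remove them.

\begin{remark}
Theorem~\ref{thm:ind} has no converse. With three prizes and $0<\eta\leq 1/2$,
put $\ell(p)=p_1+p_2/2$ and $u(p)=\ell(p)+\eta p_2(1-p_2)$. As
$0\leq u(p)\leq p_1+p_2$, this is a normalized pair for the preference that $u$
represents, and $\norm{u-\ell}_\infty=\eta/4$ can be arbitrarily small. The
lotteries $\delta_2$ and $(\delta_1+\delta_3)/2$ both have utility $1/2$, while
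their midpoint has utility $1/2+\eta/4$. So $\ep$-Independence fails, with $r=q$
and $\al=1/2$, for every $\ep$.
\end{remark}

\section{Choice under uncertainty: the Anscombe--Aumann model}

Now let $\succeq$ be a preference on the set $X=\R^d_+$ of state-contingent
payments. A number $c\geq0$ also stands for the constant act $(c,\ldots,c)$, and
a representation $u$ is \df{normalized} if $u(c)=c$ for all $c\geq 0$. Fix
$\phi:X\times X\to\R_+$.

\begin{enumerate}
\item Monotonicity: $x\succeq y$ if $x_i\geq y_i$ for all $i$, and $x\succ y$ if
$x_i>y_i$ for all $i$.
\item Homotheticity: if $x\succeq y$, then $\la x\succeq\la y$ for all $\la>0$.
\item $\phi$-Approximate independence: if $a,a',b,b'$ are constant acts with
$a\succeq x\succeq a'$ and $b\succeq y\succeq b'$, then%
\footnote{If the constant on the right is negative, the second comparison is
understood to hold.}
\[
\frac{a+b}{2}+\phi(x,y)\succeq\frac{x+y}{2}\succeq\frac{a'+b'}{2}-\phi(x,y).
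\]
\end{enumerate}

\begin{theorem}\label{thm:AA}
Let a continuous preference on $X$ satisfy Monotonicity and $\phi$-Approximate
independence, where $\sum_{n\geq0}2^{-n}\phi(2^nx,2^ny)\leq\Theta<\infty$ for all
$x,y\in X$. Then there are a normalized representation $u$ and a linear function
$v$ with $\abs{u-v}\leq\Theta$ on $X$. Under Homotheticity, $u=v$ on $X$.
\end{theorem}

\section{Conclusion}

Approximate independence leaves one part of expected utility theory intact:
indifference sets remain convex. For this reason two-prize lotteries determine
the quality of the approximation, and errors do not accumulate as prizes are
added. For the same reason, the axiom excludes some preferences that are
arbitrarily close to expected utility. Approximate reduction admits those
preferences, as the converse in Theorem~\ref{thm:red} shows.

\section{Proofs}\label{sec:proofs}

Theorems~\ref{thm:red} and~\ref{thm:ind} start from the usual calibration. Assume
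Extremality and Monotonicity, and fix $p\in\Delta$. The sets
$\{t\mid s(t)\succeq p\}$ and $\{t\mid p\succeq s(t)\}$ are closed, nonempty, and
cover $[0,1]$, so they meet. By Monotonicity they meet in exactly one point. Thus
we may define $u$, $\ell$, and $f$ by
\begin{equation}\label{eq:def}
p\sim s(u(p)),\qquad \ell(p)=\sum_i p_i\,u(\delta_i),\qquad f=u-\ell .
\end{equation}
By Monotonicity, $u$ represents $\succeq$. It is continuous because
$\{u\geq t\}$ and $\{u\leq t\}$ are the contour sets at $s(t)$. Since
$u(s(t))=\ell(s(t))=t$, both functions map onto $[0,1]$. So $(u,\ell)$ is a
normalized pair, and what remains is to bound $\abs{f}$.

\subsection{Proof of Theorem~\ref{thm:red}}

An affine function on $\Delta$ is determined by its values at the vertices, so
$u$ determines $\ell$.

The reduction axiom says that $u(\la q+(1-\la)r)$ differs from
$\la u(q)+(1-\la)u(r)$ by less than $\ep$. Since $\ell$ is affine, the same is
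true of $f$. Hence
\[
\abs{f(\la q+(1-\la)r)}<\ep+\max\{\abs{f(q)},\abs{f(r)}\}.
\]
Let $E_m$ be the maximum of $\abs{f}$ over the compact set of lotteries with at
most $2^m$ prizes. For $m\geq1$, each such lottery is a mixture of two lotteries
with at most $2^{m-1}$ prizes, so $E_m<\ep+E_{m-1}$. As $E_0=0$, we get
$E_m<m\ep$ for all $m\geq1$. This gives the stated bounds, since
$\lceil\log_2k\rceil\leq k-1$ for every integer $k\geq2$.

For the converse, take any normalized pair with $\norm{u-\ell}_\infty<\ep$. The
function $\ell$ attains $1$ and $0$ at vertices, where it agrees with $u$. So
Extremality holds and $\ell(s(t))=t$. If $p\sim s(t)$, then $\ell(p)$ and $t$
each differ from $u(p)=u(s(t))$ by less than $\ep$, so $\abs{\ell(p)-t}<2\ep$.
For $\la,q,r,a,b,c$ as in the axiom, it follows that
\[
\abs{c-\la a-(1-\la)b}\leq\abs{c-\ell(\la q+(1-\la)r)}
+\la\abs{\ell(q)-a}+(1-\la)\abs{\ell(r)-b}<4\ep .
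\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:ind}}

Taking $r=q$ in $\ep$-Independence shows that $p\sim q$ implies
$\al p+(1-\al)q\sim q$. Thus indifference sets are convex. Assume for now
Extremality and Monotonicity, and define $u,\ell,f$ by~\eqref{eq:def}.

\paragraph{The gap is largest on an edge.}
Among the maximizers of $\abs{f}$, which form a nonempty compact set, choose $p$
of largest Euclidean norm. Suppose that $p$ has at least three prizes. The
vectors $h$ that are supported on three of these prizes and satisfy
$\sum_ih_i=0$ form a plane. Take a circle about $0$ in this plane, small enough
that $p\pm h\in\Delta$ for all $h$ on it.

The continuous function $h\mapsto u(p+h)-u(p-h)$ is odd, so it vanishes at some
$h$ on the circle. By convexity of indifference sets, $u(p\pm h)=u(p)$. As $\ell$
is affine, $f(p)$ is then the average of $f(p+h)$ and $f(p-h)$. So both $p+h$ and
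$p-h$ maximize $\abs{f}$. One of them has larger norm than their midpoint $p$, a
contradiction.

\paragraph{Two substitutions.}
We therefore have $p=\al\delta_i+(1-\al)\delta_j$ for some $i,j,\al$. Put
$a=u(\delta_i)$ and $b=u(\delta_j)$. Apply $\ep$-Independence to
$\delta_i\sim s(a)$, and then to $\delta_j\sim s(b)$:
\[
p\sim\al's(a)+(1-\al')\delta_j\sim\al''s(a)+(1-\al'')s(b)
=s\big(\al''a+(1-\al'')b\big),
\]
where $\abs{\al'-\al}<\ep$ and $\abs{\al''-\al'}<\ep$. So
$u(p)=\al''a+(1-\al'')b$, while $\ell(p)=\al a+(1-\al)b$. Hence
\[
\norm{u-\ell}_\infty=\abs{f(p)}=\abs{\al''-\al}\,\abs{a-b}<2\ep .
\]
This proves the theorem under the assumptions that CE's proof uses.

\paragraph{Removing Extremality and Monotonicity.}
A continuous preference on a connected subset of a Euclidean space has a
continuous representation \citep[Section~4.6]{Debreu}. Let $U$ be one for
$\succeq$. By nontriviality we may rescale it so that $U(\Delta)=[0,1]$.

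If $m$ is a mixture of $q$ and $r$, then $U(m)\leq\max\{U(q),U(r)\}$. Otherwise,
$U$ would take some value slightly below $U(m)$ on both sides of $m$ on the
segment from $q$ to $r$, contrary to the convexity of indifference sets. In the
same way, $U(m)\geq\min\{U(q),U(r)\}$. So $U$ attains its maximum and minimum at
vertices, which is Extremality. Moreover $U(s(t))$ is weakly increasing in $t$,
because $s(t)$ is a mixture of $\ul p$ and $s(t')$ when $t<t'$.

If $\ep\geq1$, take $u=U$ and $\ell(p)=\sum_ip_iU(\delta_i)$. This pair is
normalized, and $\norm{u-\ell}_\infty\leq1<2\ep$.

If $\ep<1$, we show that Monotonicity holds. If it fails, some level set of
$U(s(\cdot))$ is an interval $[a,b]\neq[0,1]$ with $a<b$. Suppose that $a>0$. Fix
$\al\in(\ep,1)$, and take $c\in[0,a)$ so close to $a$ that
$c+(\al-\ep)(b-c)\geq a$. For every $\al'\in(\al-\ep,1]$, we then have
\[
\al's(b)+(1-\al')s(c)\succeq s(a)\succ\al s(a)+(1-\al)s(c).
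\]
Since $s(a)\sim s(b)$, this contradicts $\ep$-Independence. If $a=0$, then $b<1$,
and the same argument applies to the reversed preference, with $\bar p$ and
$\ul p$ interchanged. \qed

\subsection{Proof of Theorem~\ref{thm:AA}}

Since $\max_ix_i\succeq x\succeq0$, the calibration argument gives a unique
constant $u(x)\in[0,\max_ix_i]$ with $x\sim u(x)$. The function $u$ is a
normalized representation. Write
\[
u_n(x)=2^{-n}u(2^nx),\qquad
Jg(x,y)=g\Big(\frac{x+y}{2}\Big)-\frac{g(x)+g(y)}{2}
\quad\text{for }g:X\to\R.
\]
Approximate independence, with $a=a'=u(x)$ and $b=b'=u(y)$, gives
$\abs{Ju}\leq\phi$. As $Ju_n(x,y)=2^{-n}Ju(2^nx,2^ny)$, the hypothesis yields
\begin{equation}\label{eq:sum}
\sum_{n\geq0}\abs{Ju_n(x,y)}\leq\Theta\qquad\text{for all }x,y\in X.
\end{equation}
Now $Ju_n(2x,0)=u_n(x)-u_{n+1}(x)$. So by~\eqref{eq:sum}, $u_n$ converges
pointwise to a function $v$ with $\abs{u-v}\leq\Theta$. The terms
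of~\eqref{eq:sum} tend to zero, so $Jv=0$. Together with $v(0)=0$, this gives
\[
v(x+y)=2v\Big(\frac{x+y}{2}\Big)=v(x)+v(y).
\]

Let $e_1,\ldots,e_d$ be the unit vectors, and put $g(x)=v(x)-\sum_ix_iv(e_i)$.
This function is additive and vanishes at each $e_i$, so it has period $1$ in
every coordinate. It is bounded on $[0,1]^d$, where $0\leq v\leq1$, and hence on
$X$. Since $g(kx)=kg(x)$ for all positive integers $k$, we must have $g=0$. Thus
$v(x)=\sum_ix_iv(e_i)$, and this formula defines a linear function on all of
$\R^d$.

Finally, under Homotheticity, $x\sim u(x)$ implies $2^nx\sim2^nu(x)$. So $u_n=u$
for all $n$, and $v=u$. \qed

\end{document}
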